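\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\uhr}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Parity tables and distances between degrees]{Parity tables,
Hausdorff distances between Turing degrees, and perfect trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirschfeldt, Jockusch, and Schupp showed, by adapting a proof of
Monin, that the Hausdorff distance between Turing degrees takes
exactly the values $0$, $1/2$, and $1$. We give a short,
self-contained proof. An explicit table of parities and one use of the
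Cauchy--Schwarz inequality take the place of the list decoding
capacity theorem, traces, and infinitely often equal functions. In an
independent section, we also give a short proof of the same authors'
effective form of Mycielski's Theorem.
\end{abstract}

\maketitle

\section{Introduction}

For sets $X,Y \subseteq \omega$, let $\delta(X,Y)$ be the upper
asymptotic density of their symmetric difference. Each Turing degree
determines a subset of the pseudo-metric space $(2^\omega,\delta)$,
namely the collection of sets it computes. Hirschfeldt, Jockusch, and
Schupp \cite{HJS} studied the Hausdorff distance $H$ between these
collections. They proved that it is a metric on the degrees whose
values are exactly $0$, $1/2$, and $1$ \cite[Theorem 4.20 and
Corollaries 4.19 and 4.22]{HJS}. Our main purpose is to give a simpler
proof of this result, which is Theorem \ref{main} below.

The difficulty is to exclude values strictly between $1/2$ and $1$.
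For distances from $\mathbf 0$, this is the Gamma question of Andrews,
Cai, Diamondstone, Jockusch, and Lempp \cite{ACDJL}, which was
answered by Monin \cite{M}. Monin and Nies \cite{MN} gave a second
version of his proof, and Greenberg, Kuyper, and Turetsky \cite{GKT}
placed the results in a general framework of reductions. The argument
in \cite{M,MN} first passes from density to Hamming distance on
blocks. It then invokes the list decoding capacity theorem \cite{E},
which supplies suitable codes of positive rate, to obtain traces of
bounded size. These are rescaled and turned into an infinitely often
equal function, which is rescaled in turn and converted back into a
set. The proof in \cite{HJS} goes through Monin's argument in eight
steps, checking that none of its constructions uses the second oracle.

Our observation is that no code of positive rate is needed. The block
lengths grow exponentially, and still do after being raised to a fixed
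power, so a polynomial increase in length is harmless. We can
therefore combine finitely many weak approximations simply by writing
down a table of parities of their bits. One lemma about finite
strings, proved in Section \ref{parsec}, shows that this works. In
Section \ref{hsec} we apply it directly to sets. The two oracles are
never used together, so there is no relativization to check. We do not
recover the characterization by infinitely often equal functions that
the longer argument also provides.

Several ingredients come from earlier work. The division into blocks,
and the device of defeating each member of a short list on its own
coordinates, are from Monin's proof. Parity tables are the
construction in Yao's XOR Lemma \cite{Y}. Their approximate list
decodability is known in complexity theory (see Trevisan \cite{T} and
Impagliazzo, Jaiswal, and Kabanets \cite{IJK}), and we prove the weak
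form that we need by the usual computation behind the Johnson bound.
The easy parts of Theorem \ref{main} follow \cite{HJMS} and
\cite{HJS}, and are included in full.

Section \ref{mycsec}, which is independent of the rest, gives a short
proof of another principal result of \cite{HJS}, on perfect trees of
mutually random sets. We end with two questions.

We now fix notation. Sets are identified with infinite binary
sequences, and all strings are binary. For strings $x,y$ of the same
positive length, $d(x,y)$ is the fraction of positions at which they
differ. Thus $\delta(X,Y)=\limsup_n d(X \uhr n,Y \uhr n)$.

\begin{definition}
For sets $A$ and $B$ of degrees $\mathbf a$ and $\mathbf b$, let
\[
h(A,B)=\sup_{X \leT A}\ \inf_{Y \leT B} \delta(X,Y)
\quad\text{and}\quad
H(\mathbf a,\mathbf b)=\max\{h(A,B),h(B,A)\}.
\]
\end{definition}

In \cite{HJS}, sets at distance $0$ are identified, and the two
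collections are replaced by their closures. Neither operation affects
Hausdorff distance, so $H$ is the function defined there. In the
notation of that paper, $h(A,B)=1-\Gamma_B(A)$.

\section{Parity tables and Hamming distance}
\label{parsec}

\begin{definition}
Let $w=(w_1,\ldots,w_K)$ be a tuple of strings of length $m$, and let
$\hat w_i$ be $w_i$ followed by $m$ zeros. The \emph{parity table}
$P(w)$ is the string of length $(2m)^K$ that lists the bits
\[
\hat w_1(t_1)+\cdots+\hat w_K(t_K) \bmod 2
\qquad (t_1,\ldots,t_K<2m)
\]
in the lexicographic order of $(t_1,\ldots,t_K)$.
\end{definition}

We regard a string $x$ of length $N$ also as the unit vector in
$\mathbb R^N$ with entries $(-1)^{x(t)}/\sqrt N$, so that $\langle x,y
\rangle=1-2d(x,y)$. The sum defining the inner product of two parity
tables factors over $t_1,\ldots,t_K$, giving
\begin{equation}
\label{prod}
\langle P(u),P(w) \rangle
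=\prod_{i=1}^K \langle \hat u_i,\hat w_i \rangle
=\prod_{i=1}^K \bigl(1-d(u_i,w_i)\bigr).
\end{equation}
The padding by zeros serves to put every factor in $[0,1]$.

The following lemma says that to get nearly half of the bits of $x$
right, it is enough to get a small fraction of the bits right in each
of $K$ strings that depend only on $x$. It is essential that $K$ does
not depend on the length of $x$.

\begin{lemma}
\label{parlem}
Let $\theta,\epsilon \in (0,1)$. There is a $K \geq 1$ such that for
every $m \geq 1$ and every string $x$ of length $(2m)^K$, there is a
$K$-tuple $v$ of strings of length $m$ with the following property.
For every $K$-tuple $w$ of strings of length $m$,
\begin{equation}
\label{good}
\text{if } d(v_i,w_i) \leq \theta \text{ for all } i,
\text{ then } d(x,P(w)) \leq \tfrac12+\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Choose integers $k$ and $K$ with $\theta^k \leq \epsilon^2$ and $K
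\geq k/\epsilon^2$. Given $x$, call a tuple $u$ \emph{bad} if
$d(x,P(u))>\frac12+\epsilon$, that is, if $\langle x,P(u)
\rangle<-2\epsilon$. Let $F$ be a maximal set of bad tuples such that
$\langle P(u),P(u') \rangle \leq \epsilon^2$ for all distinct $u,u'
\in F$. By the Cauchy--Schwarz inequality,
\[
4\epsilon^2|F|^2
\leq \Bigl\langle x,\sum_{u \in F}P(u) \Bigr\rangle^2
\leq \Bigl\| \sum_{u \in F}P(u) \Bigr\|^2
\leq |F|+\epsilon^2|F|^2,
\]
so $|F| \leq 1/\epsilon^2$. We can therefore assign $k$ of the indices
$1,\ldots,K$ to each $u \in F$, with no index assigned twice. If $i$
is assigned to $u$, let $v_i$ be the bitwise complement of $u_i$. For
unassigned $i$, let $v_i=0^m$.

Suppose that $d(v_i,w_i) \leq \theta$ for all $i$. If $i$ is assigned
to $u$, then $1-d(u_i,w_i)=d(v_i,w_i) \leq \theta$. So by
\eqref{prod},
\[
\langle P(u),P(w) \rangle \leq \theta^k \leq \epsilon^2<1
\quad\text{for every } u \in F.
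\]
Hence $w \notin F$, and by the maximality of $F$, the tuple $w$ is not
bad.
\end{proof}

We write $v(x)$ for the lexicographically least tuple as in the lemma.
If $\theta$ and $\epsilon$ are rational, then $v(x)$ can be computed
from $x$ by a finite search.

\section{Hausdorff distance between Turing degrees}
\label{hsec}

We begin with the hard case, which is \cite[Theorem 4.20]{HJS}. To
approximate an $A$-computable set, we cut it into blocks $x$, let $B$
approximate the strings in each $v(x)$, and replace $x$ by the parity
table of these approximations.

\begin{theorem}[Monin \cite{M}; Hirschfeldt, Jockusch, and Schupp
\cite{HJS}]
\label{upper}
For all sets $A$ and $B$, if $h(A,B)<1$ then $h(A,B) \leq 1/2$.
\end{theorem}

\begin{proof}
Choose a rational $\theta \in (0,1)$ and an integer $R \geq 2$ such
that $h(A,B)<\theta(1-1/R)$. We use this inequality in the following
form.
\begin{itemize}
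\item[$(*)$] For every $A$-computable sequence of strings $\sigma_n$
of length $R^n$, there is a $B$-computable sequence of strings
$\tau_n$ of length $R^n$ such that $d(\sigma_n,\tau_n) \leq \theta$
for all sufficiently large $n$.
\end{itemize}
Indeed, take $Z \leT B$ with
$\delta(\sigma_0\sigma_1\cdots,Z)<\theta(1-1/R)$, and write
$Z=\tau_0\tau_1\cdots$ with $|\tau_n|=R^n$. The strings
$\sigma_0\cdots\sigma_n$ and $\tau_0\cdots\tau_n$ have length less
than $R^n/(1-1/R)$. So for large $n$ they differ in fewer than $\theta
R^n$ positions, which proves $(*)$.

Now fix $X \leT A$ and a rational $\epsilon \in (0,1)$. Take $K$ as in
Lemma \ref{parlem}, let $N_n=(2R^n)^K$, and fix an integer $M \geq
R^K/\epsilon$. Cut $X$ into $M$ blocks of length $N_0$, followed by
$M$ blocks of length $N_1$, and so on. Call the blocks of length $N_n$
in this division $x_{n,1},\ldots,x_{n,M}$.

For each $1 \leq j \leq M$ and $1 \leq i \leq K$, apply $(*)$ to the
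$A$-computable sequence $n \mapsto v(x_{n,j})_i$, and let the $n$th
string obtained be the $i$th entry of a tuple $w_{n,j}$. We have
applied $(*)$ only finitely many times. So the array $(w_{n,j})$ is
$B$-computable, and by \eqref{good},
\[
d(x_{n,j},P(w_{n,j})) \leq \tfrac12+\epsilon
\]
for all but finitely many pairs $(n,j)$. Let $Y \leT B$ be the
concatenation of the strings $P(w_{n,j})$, in the same order as the
blocks of $X$.

If $X \uhr p$ ends in a block of length $N_n$ with $n \geq 1$, then $p
\geq MN_{n-1} \geq N_n/\epsilon$, so this last block has length at
most $\epsilon p$. Hence $X \uhr p$ and $Y \uhr p$ differ in at most
$(\frac12+\epsilon)p+\epsilon p+O(1)$ positions, and $\delta(X,Y) \leq
\frac12+2\epsilon$. Since $X$ and $\epsilon$ were arbitrary, $h(A,B)
\leq 1/2$.
\end{proof}

Values strictly between $0$ and $1/2$ are excluded by the majority
vote argument of Hirschfeldt, Jockusch, McNicholl, and Schupp
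\cite{HJMS}. Let $I_n=[n!,(n+1)!)$, and note that $I_n$ makes up a
fraction $n/(n+1)$ of $[0,(n+1)!)$.

\begin{proposition}
\label{lower}
If $A \leT B$ then $h(A,B)=0$. Otherwise, $h(A,B) \geq 1/2$.
\end{proposition}

\begin{proof}
The first statement is clear. Suppose that $h(A,B)<1/2$. Let
$X=\bigcup_{n \in A}I_n$, and take $Y \leT B$ with $\delta(X,Y)<1/2$.
Since $n/(n+1) \to 1$, for all large $n$ the sets $X$ and $Y$ agree on
more than half of $I_n$. For such $n$, the majority value of $Y$ on
$I_n$ is $A(n)$. Thus $A \leT Y \leT B$.
\end{proof}

\begin{theorem}[Hirschfeldt, Jockusch, and Schupp \cite{HJS}]
\label{main}
The function $H$ is a metric on the Turing degrees, and its range is
$\{0,1/2,1\}$.
\end{theorem}

\begin{proof}
By Theorem \ref{upper} and Proposition \ref{lower}, all values of $h$,
and hence of $H$, lie in $\{0,1/2,1\}$, and $H(\mathbf a,\mathbf b)=0$
if and only if $\mathbf a=\mathbf b$. Like any Hausdorff distance, $H$
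is symmetric and satisfies the triangle inequality. It remains to
realize the values $1$ and $1/2$.

Given $B$, let $Y_1,Y_2,\ldots$ list the $B$-computable sets, each
appearing infinitely often. Let $A$ agree with the complement of $Y_n$
on $I_n$ for each $n \geq 1$. Then $\delta(A,Y)=1$ for every $Y \leT
B$, so the degrees of $A$ and $B$ are at distance $1$.

For each $X$, the Strong Law of Large Numbers gives $\delta(X,B)=1/2$
for almost every $B$. A set $A$ computes only countably many sets, so
for almost every $B$ we have $h(A,B) \leq 1/2$ and $B \not\leT A$.
These conditions on $(A,B)$ are arithmetical, and hence measurable. By
Fubini's Theorem and symmetry, almost every pair $(A,B)$ satisfies
them and also satisfies $h(B,A) \leq 1/2$. The degrees of such a pair
are distinct, so they are at distance exactly $1/2$.
\end{proof}

\section{Mycielski's Theorem and perfect trees}
\label{mycsec}

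A \emph{perfect tree} is a map $T$ from strings to strings such that
$T(\sigma0)$ and $T(\sigma1)$ are always incompatible extensions of
$T(\sigma)$. Its \emph{paths} are the sets $T(Z)=\bigcup_n T(Z \uhr
n)$. Effectivizing a theorem of Mycielski \cite{My}, Hirschfeldt,
Jockusch, and Schupp \cite[Theorem 7.5]{HJS} built an $A'$-computable
perfect tree for which all finite joins of distinct paths are
$1$-random relative to $A$.

We split one coordinate at a time, as they do. In place of their
analysis of density-one points we use the standard Cauchy--Schwarz
estimate for counting boxes. This estimate is computable, so the proof
works for any $B$ of \emph{PA degree relative to $A$}, that is, any
$B$ that computes a member of every nonempty $\Pi^{0,A}_1$ subclass of
$2^\omega$. The set $A'$ is an example, and this extension is asked
for in \cite[Question 9.8]{HJS}. For single paths, the PA bound is due
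to Chong, Li, Wang, and Yang \cite{CLWY} and to Greenberg, Miller, and
Nies \cite{GMN}. We have not seen the text of Wang's recent paper
\cite{W} on perfect subtrees, and claim no priority for the extension.

We use two basic facts about $1$-randomness relative to $A$ (see
\cite{DH}). The complements of the levels of a universal Martin-L\"of
test relative to $A$ are uniformly $\Pi^{0,A}_1$ classes $\mathcal
R_c$ of random sets with $\mu(\mathcal R_c) \geq 1-2^{-c}$. Also, if a
finite family has random join, then so does each nonempty subfamily,
in any order. We identify a finite family with its join.

\begin{theorem}
\label{tree}
If $B$ has PA degree relative to $A$, then $B$ computes a perfect tree
such that the join of any nonempty finite set of its paths is
$1$-random relative to $A$.
\end{theorem}

\begin{proof}
We define computable sequences of integers $l_0<l_1<\cdots$ and
rationals $q_n>0$, together with uniformly $\Pi^{0,A}_1$ classes
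$\mathcal Q_n$ of families $(X_\sigma)_{|\sigma|=n}$ of sets. We
require that $\mu(\mathcal Q_n) \geq q_n$ and that the following hold.
\begin{enumerate}
\item Each family in $\mathcal Q_n$ is $1$-random relative to $A$, and
its strings $X_\sigma \uhr l_n$ are pairwise distinct.
\item In each family in $\mathcal Q_{n+1}$, we have $X_{\sigma0} \uhr
l_n=X_{\sigma1} \uhr l_n$ for all $\sigma$ of length $n$, and every
choice of one set from each pair $X_{\sigma0},X_{\sigma1}$ yields a
family in $\mathcal Q_n$.
\end{enumerate}

Start with $\mathcal Q_0=\mathcal R_1$, $q_0=1/2$, and $l_0=0$. For
the step from $n$ to $n+1$, consider any closed class $\mathcal C$ of
families $(Y,W)$, where $Y$ is one coordinate and $W$ stands for the
others. To \emph{double} $Y$ is to pass to the class of all
$(Y_0,Y_1,W)$ such that $(Y_0,W),(Y_1,W) \in \mathcal C$ and $Y_0 \uhr
l_n=Y_1 \uhr l_n$. By the Cauchy--Schwarz inequality, this class has
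measure
\[
\int \sum_{|\tau|=l_n}
\mu\{Y \succ \tau : (Y,W) \in \mathcal C\}^2 \, dW
\geq 2^{-l_n}\mu(\mathcal C)^2.
\]
Doubling each of the $2^n$ coordinates of $\mathcal Q_n$ in turn gives
a $\Pi^{0,A}_1$ class satisfying (2), and we can compute a rational
lower bound $q>0$ for its measure. Choose $c$ and $l_{n+1}>l_n$ so
that $2^{-c}$ and $4^{n+1}2^{-l_{n+1}}$ are at most $q/3$. Let
$\mathcal Q_{n+1}$ consist of the families in this class that lie in
$\mathcal R_c$ and whose members have pairwise distinct initial
segments of length $l_{n+1}$. Each of these two restrictions removes
measure at most $q/3$, so we can take $q_{n+1}=q/3$.

Now consider the maps $T$ such that $|T(\sigma)|=l_{|\sigma|}$ and
$T(\sigma) \prec T(\sigma0),T(\sigma1)$ for all $\sigma$, and such
that for every $n$, some family in $\mathcal Q_n$ satisfies $T(\sigma)
\prec X_\sigma$ for all $\sigma$ of length $n$. By (1), these maps are
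perfect trees. Coded by concatenating their values, they form a
$\Pi^{0,A}_1$ class, since by compactness it is a $\Pi^{0,A}_1$
condition that $\mathcal Q_n$ meet a given clopen set. By (2), any
family in $\mathcal Q_n$ yields a map meeting the requirements up to
level $n$, namely $T(\sigma)=X_{\sigma0^{n-|\sigma|}} \uhr
l_{|\sigma|}$. So by compactness the class is nonempty, and it has a
member $T \leT B$.

For large enough $n$, any given finite set of paths is contained in a
family $(T(Z_\sigma))_{|\sigma|=n}$ with $\sigma \prec Z_\sigma$. For
$m \geq n$, take $(X_\tau)_{|\tau|=m} \in \mathcal Q_m$ with $T(\tau)
\prec X_\tau$ for all $\tau$ of length $m$. By repeated use of (2),
the family $(X_{Z_\sigma \uhr m})_{|\sigma|=n}$ is in $\mathcal Q_n$.
It agrees with $(T(Z_\sigma))_{|\sigma|=n}$ on the first $l_m$ bits of
each coordinate. Since $m$ is arbitrary and $\mathcal Q_n$ is closed,
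$(T(Z_\sigma))_{|\sigma|=n} \in \mathcal Q_n$, and the theorem follows
from (1).
\end{proof}

\section{Open Questions}

All the reductions constructed in Section \ref{hsec} are truth-table
reductions, so Theorem \ref{main} also holds for truth-table degrees.
For many-one degrees, Harrison-Trainor \cite{HT} showed that $\Gamma$
takes every value in $[0,1/2]$. In our proof, each bit of $P(w)$
depends on at most $K$ bits of $w$, but computing $v(x)$ uses all of
$x$.

\begin{question}
Which distances occur between bounded truth-table degrees?
\end{question}

Theorem \ref{tree} leaves open the following converse, which is
related to the remaining parts of \cite[Question 9.8]{HJS}.

\begin{question}
If all nonempty finite joins of distinct paths through a perfect tree
are $1$-random, must the tree have PA degree?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDJL} U. Andrews, M. Cai, D. Diamondstone, C. Jockusch, and
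S. Lempp, Asymptotic density, computable traceability, and
$1$-randomness, \emph{Fund. Math.} 234 (2016), 41--53.

\bibitem{CLWY} C. T. Chong, W. Li, W. Wang, and Y. Yang, On the
computability of perfect subsets of sets with positive measure,
\emph{Proc. Amer. Math. Soc.} 147 (2019), 4021--4028.

\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic
Randomness and Complexity}, Springer, New York, 2010.

\bibitem{E} P. Elias, Error-correcting codes for list decoding,
\emph{IEEE Trans. Inform. Theory} 37 (1991), 5--12.

\bibitem{GKT} N. Greenberg, R. Kuyper, and D. Turetsky, Cardinal
invariants, non-lowness classes, and Weihrauch reducibility,
\emph{Computability} 8 (2019), 305--346.

\bibitem{GMN} N. Greenberg, J. S. Miller, and A. Nies, Highness
properties close to PA completeness, \emph{Israel J. Math.} 244
(2021), 419--465.

\bibitem{HT} M. Harrison-Trainor, The Gamma question for many-one
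degrees, arXiv:1606.05701.

\bibitem{HJMS} D. R. Hirschfeldt, C. G. Jockusch, Jr., T. H.
McNicholl, and P. E. Schupp, Asymptotic density and the coarse
computability bound, \emph{Computability} 5 (2016), 13--27.

\bibitem{HJS} D. R. Hirschfeldt, C. G. Jockusch, Jr., and P. E.
Schupp, Coarse computability, the density metric, Hausdorff distances
between Turing degrees, perfect trees, and reverse mathematics,
arXiv:2106.13118.

\bibitem{IJK} R. Impagliazzo, R. Jaiswal, and V. Kabanets, Approximate
list-decoding of direct product codes and uniform hardness
amplification, \emph{SIAM J. Comput.} 39 (2009), 564--605.

\bibitem{M} B. Monin, An answer to the Gamma question, in \emph{Proc.
33rd ACM/IEEE Symposium on Logic in Computer Science}, 2018, 730--738.

\bibitem{MN} B. Monin and A. Nies, Muchnik degrees and cardinal
characteristics, \emph{J. Symb. Log.} 86 (2021), 471--498;
arXiv:1712.00864.

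\bibitem{My} J. Mycielski, Algebraic independence and measure,
\emph{Fund. Math.} 61 (1967), 165--169.

\bibitem{T} L. Trevisan, List-decoding using the XOR lemma, in
\emph{Proc. 44th IEEE Symposium on Foundations of Computer Science},
2003, 126--135.

\bibitem{W} W. Wang, Jumps and iterated jumps of perfect subtrees of
positive trees, arXiv:2610.25769.

\bibitem{Y} A. C. Yao, Theory and applications of trapdoor functions,
in \emph{Proc. 23rd IEEE Symposium on Foundations of Computer
Science}, 1982, 80--91.

\end{thebibliography}

\end{document}
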